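# Markov capacity of factor codes: a complete criterion for an unambiguous symbol, and undecidability in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Marcus and Wu characterized the spoke graphs whose standard factor code has a finite-to-one, onto restriction to a shift of finite type. They conjectured that such a restriction exists exactly when a Markov input achieves capacity. We characterize both properties for all factor codes with an unambiguous symbol, and we disprove the conjecture. We then show that with one more output letter both properties are undecidable. It is also undecidable whether a factor code between mixing shifts of finite type is Markovian, which answers a problem of Boyle and Petersen.

## 1. Introduction

Let $\phi:X\to Y$ be a factor code from an irreducible shift of finite type (SFT) onto a sofic shift, and let $\mu$ be the measure of maximal entropy on $Y$. Markov measures are stationary and may have any finite order. We study three properties, keeping the names used in [HMW] for the first two.

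- **P2.** There is an SFT $Z\subset X$ such that $\phi|_Z$ is finite-to-one and onto $Y$.
- **P3.** There is a Markov measure $\nu$ on $X$ with $\phi\nu=\mu$.
- **P4.** There is a fully supported Markov measure $\nu$ on $X$ with $\phi\nu=\mu$.

Each of P2 and P4 implies P3. Property P3 says that a Markov input achieves the capacity of the deterministic channel $\phi$. If $Y$ is an SFT, a theorem of Boyle and Tuncel ([BT]; see [BP, Theorem 3.2]) shows that P4 holds exactly when $\phi$ is *Markovian*: every fully supported Markov measure on $Y$ lifts to one on $X$.

### Previous results

Marcus, Petersen and Williams [MPW] showed that P2 and P3 can fail, although a sofic $Z$ and a hidden Markov $\nu$ always exist.

Han, Marcus and Wu [HMW] asked for checkable necessary and sufficient conditions for P2 and P3. They characterized P2 for spoke graphs (Theorem 8.1) and proved P2 for one further family of graphs (Proposition 10.1). They conjectured that P3 implies P2 for spoke graphs (Conjecture 9.1) and treated several special cases.

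Salo and Törmä [ST] proved that the existence of a *one-to-one* onto restriction to a subshift is decidable. Boyle and Petersen [BP, Problem 3.3] asked for a procedure to decide whether a factor code between irreducible SFTs is Markovian. I know of no earlier resolution of that problem or of the conjecture.

### New results

Let $G$ be a finite strongly connected directed graph with labelled vertices, $X$ its vertex shift, and $\phi$ the labelling map. A *hub* is a vertex $o$ whose label $\#$ is carried by no other vertex.

As in [HMW, §5], we take a *factor code with an unambiguous symbol* in normal form: $G$ has a hub, and all other vertices have label $0$. Higher block recoding gives this form whenever the distinguished block is at least as long as the memory of $X$.

A *component* is a strongly connected component of $G-o$ that contains a cycle. It is *cyclic* if it consists of a single cycle, and *branching* otherwise. For a component $K$ of period $d_K$, fix a map $\psi:K\to\mathbb Z/d_K$ that increases by one along each edge. Define subsets of $\mathbb Z/d_K$ by

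$$I_K=\{n-\psi(v):\text{ some path of length $n$ leads from $o$ to }v\in K\},$$
$$O_K=\{n+\psi(v):\text{ some path of length $n$ leads from }v\in K\text{ to }o\},$$

where the paths visit $o$ only once. Put $R_K=\{n\in\mathbb Z: n\bmod d_K\in I_K+O_K\}$. Let $R$ be the union of all the $R_K$, and let $R_{\rm br}$ be the union over branching $K$.

**Theorem A.** *A factor code with an unambiguous symbol satisfies P3 if and only if, for each cyclic component $K$, there are functions $a_K,b_K:\mathbb Z/d_K\to[0,\infty)$, vanishing outside $I_K$ and $O_K$ respectively, such that*
$$f(n)=\sum_{K\text{ cyclic}}\ \sum_{t+t'\equiv n\ (\mathrm{mod}\ d_K)}a_K(t)\,b_K(t')$$
*satisfies*
$$f\le1\ \text{ on }\mathbb Z,\qquad f=1\ \text{ on }R\setminus R_{\rm br}.\tag{1}$$
*It satisfies P2 if and only if these functions can be chosen integer-valued. In that case $Z$ can be taken irreducible and $\phi|_Z$ almost invertible. Both conditions are decidable.*

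For example, P2 holds whenever there is no cyclic component. This contains [HMW, Proposition 10.1].

A *spoke graph* is a union of spokes that meet only at the hub. A spoke is a cycle through $o$, possibly with a second cycle attached at a vertex other than $o$. The components are the attached cycles. Each $I_K$ and $O_K$ is a singleton, so each $R_K$ is one residue class. Condition (1) becomes
$$\sum_K x_K\mathbf 1_{R_K}=\mathbf 1_R.\tag{2}$$
Thus P2 means that (2) has a solution with all $x_K\in\{0,1\}$, which is [HMW, Theorem 8.1]. Property P3 means that it has a solution with all $x_K\ge0$. The necessity of this last condition is essentially [HMW, Lemma 9.4(a)].

**Theorem B.** *The Han–Marcus–Wu conjecture is false. There is a graph with 15 spokes and $\operatorname{lcm}(d_K)=30$ whose code maps onto the golden mean shift and satisfies P4 but not P2. The conjecture does hold when $\operatorname{lcm}(d_K)$ has at most two distinct prime factors, so 30 is the least possible value.*

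**Theorem C.** *Each of P2, P3 and P4 is undecidable, even for codes with a hub from a mixing vertex shift onto the full 3-shift. In particular, no algorithm decides whether a factor code between mixing SFTs is Markovian. Properties P2 and P3 are also undecidable for 2-block codes from a full shift onto the full 4-shift.*

So, for codes with a hub, P2 and P3 are decidable with two output letters and undecidable with three. I do not determine whether P4 is decidable for two-letter codes with a hub. Theorem C differs from the uncomputability of capacity for noisy finite-state channels [EP], since here the capacity is known to be $\log3$ or $\log 4$.

Standard facts from symbolic dynamics are taken from [LM].

## 2. Local weights

Let $G$ have a hub $o$. An *excursion* of length $n\ge1$ is a path $v_0\cdots v_n$ with $v_0=v_n=o$ and no other visit to $o$. Its *word* is the label of $v_1\cdots v_{n-1}$. Let $\mathcal W$ be the set of these words, and let $\lambda=e^{h(Y)}$.

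Under $\mu$, the successive words between symbols $\#$ are independent, and $w\in\mathcal W$ has probability $\lambda^{-|w|-1}$. To see this, take a trim deterministic automaton for $\mathcal W$, and add an edge labelled $\#$ from each accepting state to the initial state. This is an irreducible right-resolving presentation of $Y$, and $\mu$ is the image of its Parry measure.

A *weight* is a nonnegative function $\omega$ on excursions. It is *exact* if, for every $w\in\mathcal W$, the excursions with word $w$ have total weight $1$. It is *local* if there are $k\ge 1$ and $g\ge0$ such that, for all but finitely many excursions,
$$\omega(v_0\cdots v_n)=\prod_{i=0}^{n-k}g(v_i\cdots v_{i+k}).\tag{3}$$
A window shows whether it starts or ends at $o$. Special factors at the two ends are therefore allowed, and $k$ may be increased at will.

**Lemma 1.** *Let $\omega$ be an exact local weight. Then P3 holds. If $\omega>0$, then P4 holds. If $\omega$ is $\{0,1\}$-valued, then P2 holds with $Z$ irreducible and $\phi|_Z$ almost invertible.*

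*Proof.* Increase $k$ so that (3) holds for all $n\ge k$. Along an excursion, let the state at time $i$ be $v_{\max(0,i-k+1)}\cdots v_i$ for $0<i<n$, and $o$ for $i=0,n$. Give step $i$ the weight

- $g(v_{i-k}\cdots v_i)$ if $i\ge k$;
- $\omega(v_0\cdots v_n)$ if $i=n<k$;
- $1$ otherwise.

The step weight and the new state depend only on the old state and $v_i$. The product of the step weights is $\omega$.

Let $H$ be the finite graph of states and steps used by excursions of positive weight. It is strongly connected, and its first-return loops at $o$ correspond bijectively to those excursions. A state is determined by the last $k$ vertices of $G$. Hence the vertex shift of $H$ is conjugate to an irreducible SFT $Z\subset X$.

Let $M$ be the matrix of step weights divided by $\lambda$. Let $r(s)$ be the total $M$-weight of the nonempty paths from $s$ stopped at their next visit to $o$. Exactness gives $r(o)=\sum_{w\in\mathcal W}\lambda^{-|w|-1}=1$. It follows that $0<r(s)<\infty$ for every $s$, and that $Mr=r$.

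The stochastic matrix $M(s,s')r(s')/r(s)$ defines a Markov measure $\nu$ on $Z$. Its excursions are independent, and an excursion $\pi$ of length $n$ has probability $\lambda^{-n}\omega(\pi)$. By exactness, $\phi\nu=\mu$.

If $\omega>0$, then $\nu$ has full support, since every finite path lies in a concatenation of excursions.

If $\omega$ is $\{0,1\}$-valued, each $w\in\mathcal W$ labels exactly one first-return loop of $H$. Two distinct paths of $H$ with the same endpoints and label would extend to distinct closed paths at $o$ with the same label, which is impossible. So $\phi|_Z$ is finite-to-one [LM, Theorem 8.1.16]. It is onto because $\mu$ has full support. Every point with infinitely many $\#$ in both directions has exactly one preimage in $Z$, so $\phi|_Z$ is almost invertible. ∎

## 3. Proof of Theorem A

Excursion words are now determined by their lengths. Let $\mathcal N$ be the set of excursion lengths, and let $D$ be a common multiple of all the $d_K$. Write $*$ for convolution on a cyclic group.

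For $u,v\in K$ and every large $n\equiv\psi(v)-\psi(u)\pmod{d_K}$, there is a path of length $n$ in $K$ from $u$ to $v$. Hence every large $n\in R_K$ is the length of an excursion meeting $K$. Conversely, every excursion meeting $K$ has length in $R_K$. Only finitely many excursions meet no component. Thus $\mathcal N$ and $R$ contain the same large integers.

### Sufficiency

Assume (1). Note that $f$ vanishes outside $R$.

A *track* is a bi-infinite periodic path $c$ in a component $K$, indexed so that $\psi(c(i))\equiv i$, together with two nonnegative functions $a,b$ on $\mathbb Z/e$. Here $e$ is the least period of $c$, and the supports of $a,b$ must reduce modulo $d_K$ into $I_K,O_K$ respectively. Each cyclic component gives a track with functions $a_K,b_K$.

We add one track for each class $\rho$ modulo $D$ on which $\delta=\mathbf 1_R-f$ is positive. By (1), there are a branching $K$, $t\in I_K$ and $t'\in O_K$ with $t+t'\equiv\rho\pmod{d_K}$. Since $K$ has positive entropy, every large multiple of $d_K$ is the least period of an orbit in $K$. Choose an orbit, not used before, whose least period $e$ is divisible by $D$. Lift $t$ to $\mathbb Z/e$, and put
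$$a=\delta(\rho)\mathbf 1_{\{t\}},\qquad b=\mathbf 1_{\{s\,:\,t+s\equiv\rho\ (\mathrm{mod}\ D)\}}.$$
The tracks now lie on distinct orbits and satisfy $\sum a*b=\mathbf 1_R$.

For each track and each $t$ with $a(t)>0$, choose an *entrance*: a path $ov_1v_2\cdots$ with $v_i=c(i-t)$ for all large $i$. For each $t'$ with $b(t')>0$, choose an *exit*: a path $\cdots v_{-2}v_{-1}o$ with $v_{-i}=c(t'-i)$ for all large $i$. These paths are to visit $o$ only once. They exist by the definitions of $I_K,O_K$ and the connecting paths above.

Choose $m$ so that all these formulas hold for $i\ge m$. Let $p$ be a common multiple of the periods of the tracks.

For $n\ge2m+2p$ and $n\equiv t+t'\pmod e$, the entrance $t$ and the exit $t'$ of a track splice along that track into an excursion of length $n$. Give it weight $a(t)b(t')$. For each smaller $n\in\mathcal N$, give one excursion of length $n$ weight $1$. All other excursions get weight $0$.

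Any $p$ consecutive vertices of a track determine the track and the phase. So the spliced excursions are distinct, and the weight is exact. For $n\ge2m+2p$ it is the product of:

- $a(t)$ if $v_0\cdots v_{m+p}$ begins the entrance $t$ of some track, and $0$ otherwise;
- the corresponding factor $b(t')$ at the other end;
- for each $m\le i\le n-m-p$, the indicator that $v_i\cdots v_{i+p}$ follows a track.

Indeed, consecutive windows of the last kind share $p$ vertices, which forces a single track and phase throughout. Hence the weight is local.

If the $a_K,b_K$ are integer-valued, the weight is integer-valued and exact, and therefore $\{0,1\}$-valued. Lemma 1 gives both sufficiency statements.

### Necessity

Let $\mathbb K=[0,\infty)$ if we assume P3, and $\mathbb K=\mathbb Z_{\ge0}$ if we assume P2.

Consider the $k$-block graph of $G$, whose vertices are the paths with $k$ vertices. A *hub block* is a block ending in $o$. A *route* is a path of positive length between hub blocks with no hub block in its interior. Given edge weights, let $N_n(\tau,\tau')$ be the total weight of the routes of length $n$ from $\tau$ to $\tau'$.

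**Step 1.** *For some $k$ there are edge weights, a row vector $\alpha$ and a column vector $\beta$, all with entries in $\mathbb K$, such that*
$$\alpha N_n\beta=\mathbf 1_{\mathcal N}(n)\qquad(n\ge1).\tag{4}$$

For P3, let $k$ be the order of $\nu$. Take the edge weights to be $\lambda$ times the transition probabilities, with weight zero on edges leaving null blocks. Take $\alpha(\tau)=\nu[\tau]/\nu[o]$ and $\beta=\mathbf 1$. Then (4) follows from the description of $\mu$ in §2.

For P2, replace $Z$ by an irreducible component of maximal entropy. It still maps onto $Y$, because proper subshifts of $Y$ have smaller entropy [LM, Corollary 4.4.9]. Let $Z$ be $k$-step. Give weight $1$ to the edges occurring in $Z$, and $0$ to the others.

Every product of matrices $N_n$ with $n\in\mathcal N$ is nonzero, because $\phi|_Z$ is onto. Its entries lie in $\{0,1\}$, because $\phi|_Z$ has no diamonds. So these products form a finite semigroup. We use a standard argument from the theory of unambiguous automata (compare [BPR]).

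Choose an idempotent $E$ of minimal rank in this semigroup, and let $J=\{\tau:E(\tau,\tau)=1\}$. Then $|J|=\operatorname{tr}E=\operatorname{rank}E\ge1$. For distinct $\tau,\tau'\in J$ we have $E(\tau,\tau')=0$, since otherwise $E^2(\tau,\tau')\ge2$. Let $P$ and $Q$ consist of the rows and the columns of $E$ indexed by $J$, respectively. Then $PQ=I$, and $QP=E$ because $E$ has rank $|J|$.

For $n\in\mathcal N$, the matrix $EN_nE=Q(PN_nQ)P$ has rank at least $|J|$, so $PN_nQ$ is invertible. Its powers $P(N_nE)^{j-1}N_nQ$ lie in a finite set, so it has finite order. Thus it and its inverse are nonnegative integer matrices, and it is a permutation matrix. Taking $\alpha$ to be a row of $P$ and $\beta=Q\mathbf 1$ gives (4).

**Step 2.** *Equation (4) implies (1), with functions valued in $\mathbb K$.*

From now on, include $\alpha$ and $\beta$ in the weight of a route. Delete all vertices and edges that lie on no route of positive weight.

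For a cyclic component $K$, let $\widehat K$ be the cycle of $k$-blocks that run along $K$. A closed path avoiding hub blocks projects into a component. If that component is a cyclic $K$, the path lies in $\widehat K$. In particular, a route cannot leave $\widehat K$ and return to it.

If the cycle $\widehat K$ survives the deletion, the product of its edge weights is at most $1$, since otherwise repeating it would contradict (4). Call $K$ *critical* if $\widehat K$ survives and this product equals $1$. After a diagonal conjugation that leaves route weights unchanged, every edge of a critical cycle has weight $1$. In the integer case this is already so.

No route of positive weight meets two critical cycles. Otherwise, by distributing $jD$ extra steps between them, we would obtain $j+1$ routes of a common length and of that same weight, for every $j$. This contradicts (4).

Let $K$ be critical. Cut each route through $\widehat K$ at its first and last visits to $\widehat K$, and let $\psi$ of a block mean $\psi$ of its last vertex. Define:

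- $a_K(t)$, the total weight of the distinct initial pieces with $\text{length}-\psi(\text{end})\equiv t$;
- $b_K(t')$, the total weight of the distinct final pieces with $\text{length}+\psi(\text{start})\equiv t'$.

These vanish outside $I_K$ and $O_K$ respectively.

Routes of length $n$ through $\widehat K$ correspond bijectively to pairs of pieces with $t+t'\equiv n$ and total length at most $n$. So the total weight of the routes of length $n+jD$ through $\widehat K$ increases to $(a_K*b_K)(n)$ as $j\to\infty$. This limit is at most $1$. Neither function is identically zero, so both are finite, and hence $\mathbb K$-valued.

Put $a_K=b_K=0$ for the other cyclic components. Since no route is counted twice, $f\le1$.

Finally let $n\in R\setminus R_{\rm br}$. For large $j$, the routes of length $n+jD$ have total weight $1$, and none of them visits a branching component. Those that also avoid the critical cycles have their interiors in a fixed weighted graph. The nontrivial strongly connected components of that graph are single cycles of weight less than $1$. Its spectral radius is therefore less than $1$, and the total weight of these routes tends to $0$. Hence $f(n)=1$.

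### Decidability

The sets $I_K,O_K$ are computed by reachability in a finite graph, and $f$ has period $D$. Integer solutions of (1) may be taken $\{0,1\}$-valued, so P2 is decided by a finite search. For P3, condition (1) is a finite system of polynomial equations and inequalities over the reals, which is decidable by Tarski's theorem. ∎

## 4. Proof of Theorem B

Consider the following 15 residue classes.

| modulus | 3 | 5 | 6 | 10 | 15 | 30 |
|---|---|---|---|---|---|---|
| residues | 1, 2 | 1, 2, 3, 4 | 3 | 0 | 0 | 5, 25, 6, 12, 18, 24 |

This is a variant of Choi's exact double cover with no exact subcover (see [Po]). Every integer $n$ lies in exactly two of the classes, whose moduli are as follows.

| | $n$ odd | $n$ even |
|---|---|---|
| $\gcd(n,15)=1$ | 3, 5 | 3, 5 |
| $\gcd(n,15)=3$ | 5, 6 | 5, 30 |
| $\gcd(n,15)=5$ | 3, 30 | 3, 10 |
| $\gcd(n,15)=15$ | 15, 6 | 15, 10 |

Write each class as $m\bmod d$ with $1\le m\le d$. Give it a spoke consisting of a cycle of length $m+1$ through $o$ and an attached cycle of length $d$.

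There is no excursion of length $1$, and there are exactly two of each length $n\ge2$. So $Y$ is the golden mean shift. The constant weight $\frac12$ is exact, local and positive, so P4 holds by Lemma 1.

By (2), P2 would give a subfamily of the classes that partitions $\mathbb Z$. Such a subfamily contains exactly one of any two intersecting classes. But
$$1\bmod3,\quad1\bmod5,\quad3\bmod6,\quad0\bmod15,\quad0\bmod10$$
form a cycle of five intersections, at the integers $1,21,15,0,10$. An odd cycle cannot be two-coloured, so P2 fails.

Now suppose that every $d_K$ has the form $p^{i_K}q^{j_K}$ for two fixed primes $p,q$, and let $x\ge0$ solve (2). We claim that the intersection graph of the classes $R_K$ is perfect. By the strong perfect graph theorem [CRST], it suffices to exclude induced odd cycles of length at least five and their complements.

In such an induced subgraph no closed neighbourhood contains another, so none of its classes contains another. Adjacent $K,L$ in it therefore satisfy $(i_K-i_L)(j_K-j_L)<0$. Orient $K\to L$ when $i_K<i_L$. If $K\to L\to M$, then $\gcd(d_K,d_M)$ divides both $\gcd(d_K,d_L)$ and $\gcd(d_L,d_M)$. So $R_K$ meets $R_M$, and the orientation is transitive. Comparability graphs are perfect, while these odd cycles and their complements are not. This contradiction proves the claim.

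By the Chinese remainder theorem, pairwise intersecting classes have a common point. So $x$ has sum at most $1$ on every clique. In a perfect graph, every such nonnegative vector is a convex combination of indicators of independent sets [Ch].

For each $n\in R$, the classes containing $n$ form a clique on which $x$ has sum exactly $1$. Every independent set used in the convex combination must meet all these cliques. Its indicator therefore solves (2), and P2 holds. ∎

## 5. Proof of Theorem C

We use two results from group theory.

- **Slobodskoi** ([Sl]; in this form, [BW, Theorem 2.1]). There is a finitely presented group $\Gamma$ for which it is undecidable whether a given word has nontrivial image in some finite quotient.
- **Mal'cev** [Ma]. Finitely generated linear groups are residually finite.

We first express the question about $\Gamma$ by equations for functions on words (§5.1). We then build graphs whose Markov lifts solve prescribed equations (§5.2), and show how to construct such lifts (§5.3). The reductions follow in §§5.4–5.7.

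### 5.1 Functions of finite rank

Present $\Gamma$ as a monoid. Use a finite alphabet $S$ with formal inverses $s\mapsto\bar s$, and finitely many nonempty relators, including every $s\bar s$. Let $\varepsilon$ be the empty word.

List the pairs $(s,s)$ for $s\in S$, and $(\varepsilon,r)$ for relators $r$, as
$$(u_1,v_1),\dots,(u_m,v_m).$$
Note that $m\ge3$. The input is a nonempty word $z$, with formal inverse $\bar z$. Say that $z$ *survives* if it is nontrivial in some finite quotient of $\Gamma$.

A real function $x$ on words has *finite rank* if the matrix $(x(uv))_{u,v}$ has finite rank. Write $x\sim x'$ if $x=tx'+c$ for constants $t>0$ and $c$.

**Lemma 2.** *Suppose that $x:S^*\to\mathbb R$ has finite rank, and*
$$x(u_i\,\cdot)\sim x(\cdot\,v_i)\quad(1\le i\le m),\tag{5}$$
$$x(z)<x(\varepsilon),\qquad x(\bar z)<x(z\bar z).\tag{6}$$
*Then $z$ survives.*

*Proof.* Define operators by $(\Lambda_uf)(W)=f(uW)$ and $(\rho_vf)(W)=f(Wv)$. They act on functions modulo constants. Each $\Lambda_u$ commutes with each $\rho_v$, and $\rho_v\rho_{v'}=\rho_{vv'}$.

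Let $\xi$ be the class of $x$, and let $M$ be the span of all $\rho_v\xi$. This space is finite-dimensional, and it is nonzero by (6).

By (5), $\rho_s\xi$ is a positive multiple of $\Lambda_s\xi$ for $s\in S$. By commutation and induction, $\rho_v\xi$ is a positive multiple of $\Lambda_v\xi$ for every word $v$. So the vectors $\Lambda_v\xi$ span $M$.

For a relator $r$, (5) gives $\rho_r\xi=t\xi$ with $t>0$. By commutation, $\rho_r=tI$ on $M$. In particular each $\rho_s$ is invertible on $M$, and
$$s\longmapsto|\det(\rho_s|_M)|^{-1/\dim M}\,\rho_s|_M$$
defines a homomorphism $\Gamma\to GL(M)$.

If $z$ does not survive, Mal'cev's theorem puts $\bar z$ in the kernel. Then $x(W\bar z)=tx(W)+c$ for all $W$, with $t>0$. Now $x(z)<x(\varepsilon)$ implies $x(z\bar z)<x(\bar z)$, contradicting (6). ∎

### 5.2 From equations to factor codes

A *system* over an alphabet $\Sigma=\{\sigma_1,\dots,\sigma_N\}$ consists of finitely many objects of two kinds:

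- *nodes* $(A,B)$, each marked *left* or *right*;
- *free sets* $F$.

All the sets $A,B,F$ are nonempty regular subsets of $\Sigma^+$. A node *covers* the words of $AB$, and a free set covers its own words. Let $T$ be the set of covered words.

A *solution* assigns nonnegative functions $a,b$ to each node and $f$ to each free set. They must vanish outside $A,B,F$ respectively, and satisfy
$$\sum_{\text{nodes}}\ \sum_{w=uv}a(u)b(v)+\sum_{\text{free sets}}f(w)=1\qquad(w\in T).\tag{7}$$
The solution has *finite rank* if every $a$ does. It is *positive* if every function is strictly positive on its set.

**Encoding.** Let $\Delta=\{10^n1:n\ge1\}$, and put $\operatorname{enc}(\sigma_i)=\Delta\,1^i\,\Delta$. Extend this to words by concatenation and to languages by union. The sets $\operatorname{enc}(\sigma_i)$ are disjoint and their union is a prefix code. So decoding is unique, and a finite automaton can perform it.

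**Modules.** For a nonempty regular language $C\subset\{0,1\}^+$, take a trim deterministic automaton for $C$. The *module* of $C$ has one vertex for each pair (transition, bit), labelled by the letter of the transition. There is an edge whenever the two transitions are consecutive, whatever the bits.

The module is entered at transitions leaving the initial state, and is left at transitions reaching an accepting state. Its traversals correspond bijectively to pairs $(y,e)$ with $y\in C$ and $e\in\{0,1\}^{|y|}$.

**The graph.** Start with a hub $o$ carrying a loop. Attach the following disjoint pieces, each leading from $o$ back to $o$.

1. For each free set $F$, the module of $\operatorname{enc}(F)$.
2. The *default* module, of $\{0,1\}^+\setminus\operatorname{enc}(T)$.
3. For each node $(A,B)$, a first module, then a *bridge*, then a second module. The bridge is a path of three vertices labelled $1,0,1$, with a loop at its middle vertex $\zeta$.
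   - For a left node, the two languages are $\operatorname{enc}(A)$ with the last $\Delta$-factor removed, and $\operatorname{enc}(B)$.
   - For a right node, they are $\operatorname{enc}(A)$, and $\operatorname{enc}(B)$ with the first $\Delta$-factor removed.

An excursion through a node thus reads a *first half* in $\operatorname{enc}(A)$ and a *second half* in $\operatorname{enc}(B)$. The mark says which half contains the bridge.

The graph is strongly connected and has a loop, and every binary word is the word of an excursion. We have therefore computed from the system a code $\phi$ with a hub, from a mixing vertex shift onto $\{0,1,\#\}^{\mathbb Z}$.

The purpose of the bridges is that a Markov chain forgets its past during a long stay at $\zeta$.

**Lemma 3.** *If $\phi$ satisfies P3, the system has a solution of finite rank. If $\phi$ satisfies P4, it has a positive solution of finite rank.*

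*Proof.* Let $\nu$ be a Markov lift of $\mu$ of order $k\ge1$. Let $\hat w$ be the encoding of $w$ in which every run of zeros has length $k$. For $w\in T$, the cylinders of the excursions with word $\hat w$ have total measure $3^{-|\hat w|-2}$, and none of them uses the default module.

For a free set, let $f(w)$ be $3^{|\hat w|+2}$ times the measure of those excursions that use its module.

Fix a node and a factorization $w=uv$ with $u\in A$ and $v\in B$. The corresponding excursions are the paths $\pi_1\zeta^k\pi_2$, where $\pi_1$ ranges over a set depending only on $u$, and $\pi_2$ over a set depending only on $v$. By the Markov property,
$$\nu[\pi_1\zeta^k\pi_2]=\nu[\pi_1\zeta^k]\,\frac{\nu[\zeta^k\pi_2]}{\nu[\zeta^k]},$$
where $0/0$ is read as $0$. So (7) holds with
$$a(u)=3^{|\hat u|+2}\sum_{\pi_1}\nu[\pi_1\zeta^k],\qquad b(v)=3^{|\hat v|}\sum_{\pi_2}\frac{\nu[\zeta^k\pi_2]}{\nu[\zeta^k]}.$$

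For nonempty $u,u'$, cut the paths counted by $a(uu')$ just after they have read $\hat u$. The Markov property gives $a(uu')=\sum_\tau g_\tau(u)g'_\tau(u')$ for suitable functions $g_\tau,g'_\tau$, where $\tau$ ranges over the possible last $k$ vertices before the cut. Hence $a$ has finite rank.

If $\nu$ has full support, the solution is positive. ∎

### 5.3 Computing inside a module

A *rule* assigns nonnegative weights to the traversals $(y,e)$ of a module. Its *total* at $y$ is the sum over $e$. It is *local* if, for all long $y$, it is a product of factors determined by windows of bounded length, with special factors allowed at the two ends.

A bounded window in $G$ shows where a module is entered or left, and it shows a short traversal in full. So a local rule for each module, together with a constant factor for each bridge vertex, defines a local weight on excursions. We always give the loop at $o$ weight $1$.

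Call $p:\{0,1\}^*\to\mathbb R$ *automatic* if $p(y)$ depends only on the state that some finite deterministic automaton reaches on reading $y$. This automaton need not be related to the module.

**Lemma 4.** *Let $p$ be automatic. Every module has the following local rules.*

*(a) If $p$ is $\{0,1\}$-valued, a $\{0,1\}$-valued rule with total $p(y)$.*

*(b) For every sufficiently small $\theta>0$, a strictly positive rule with total $\frac12+\theta^{|y|}p(y)$.*

*(c) For every $\kappa>0$, a strictly positive rule with total $\kappa^{|y|}$.*

*Proof.* For (c), use the weight $(\kappa/2)^{|y|}$.

For (a) and (b), let the automaton for $p$ have initial state $q_0$. Write $q\cdot y$ for its action, and regard $p$ also as a function on states. Put $n=|y|$ and $y(i,j]=y_{i+1}\cdots y_j$.

For each state $q$ choose two bit strings $c(q,+)$ and $c(q,-)$. Take all these strings distinct, of the same length $h$, and of the form $110\,d_10\,d_20\cdots d_j0$. Occurrences of them at different positions cannot overlap, because each string ends in $0$ and contains $11$ only at its start.

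Traversals with $n<2h$ can be weighted directly, so assume $n\ge2h$.

(a) Give $(y,e)$ weight $1$ if the following conditions hold, and weight $0$ otherwise. The string $e$ begins with $c(q_0,+)$. Moreover, whenever $e(i,i+h]=c(q,+)$:

- if $i+2h\le n$, the next $h$ bits are $c(q\cdot y(i,i+h],+)$;
- otherwise the remaining bits are zero, and $p(q\cdot y(i,n])=1$.

These conditions are local, and they force $e$. By non-overlap, the forced string contains the strings $c(q,+)$ only at positions $i$ divisible by $h$. So it satisfies the conditions exactly when $p(y)=1$.

(b) We use an analogue of the high-temperature expansion of an Ising chain. For $0\le i\le n-h$, let $s_{i,q}=\pm1$ if $e(i,i+h]=c(q,\pm)$, and $s_{i,q}=0$ otherwise. Give $(y,e)$ the weight
$$2^{-n-1}\Bigl(1+\tfrac12s_{0,q_0}\Bigr)\prod_{i=0}^{n-2h}\Bigl(1+2^{h-1}\theta^h\sum_q s_{i,q}\,s_{i+h,\;q\cdot y(i,i+h]}\Bigr)$$
$$\times\Bigl(1+2^{h+1}\sum_{n-2h<i\le n-h}\ \sum_q\theta^{\,n-i}\,p(q\cdot y(i,n])\,s_{i,q}\Bigr).$$
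This rule is local. For small $\theta$, independent of $n$, every factor is positive.

Expand the product of the brackets, and average over uniformly random $e$. A monomial containing two different variables at positions less than $h$ apart is identically zero. In any other monomial the different variables are independent and symmetric. So its mean is zero unless each variable occurs to an even power.

A variable at position $i$ can come from at most two brackets, and at most once from each.

- Its *left source* is the first bracket if $i=0$, and the middle bracket with index $i-h$ if $i\ge h$. There is none if $0<i<h$.
- Its *right source* is the middle bracket with index $i$ if $i\le n-2h$, and the last bracket otherwise.

In a monomial with nonzero mean, each variable that occurs must come from both sources. Following left sources leads to $s_{0,q_0}$. Following right sources from there determines the whole monomial.

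So only one nonconstant monomial contributes. It follows the run of the automaton at positions $0,h,\dots,(r-1)h$, where $r=\lfloor n/h\rfloor$. Since $s_{i,q}^2$ has mean $2^{1-h}$, its contribution is
$$\tfrac12\,(2^{h-1}\theta^h)^{r-1}\cdot2^{h+1}\theta^{\,n-(r-1)h}\,p(y)\cdot2^{(1-h)r}=2\theta^np(y).$$
The total is therefore $2^n\cdot2^{-n-1}(1+2\theta^np(y))=\frac12+\theta^np(y)$. ∎

### 5.4 The basic system

Use the letters of $S$, together with brackets $\langle_i$ and $\rangle_j$ for $1\le i,j\le m$. Put $(u_{ij},v_{ij})=(u_i,v_i)$ if $i=j$, and $(u_{ij},v_{ij})=(\varepsilon,\varepsilon)$ otherwise. Let
$$V_i=\{v_{ij}\rangle_j:1\le j\le m\},\qquad U_j=\{\langle_iu_{ij}:1\le i\le m\}.$$
The basic system consists of:

- the right nodes $\mathsf L_i=(\langle_iS^*,\ V_i)$;
- the left nodes $\mathsf R_j=(U_j,\ S^*\rangle_j)$;
- the free set $F$ of all words $\langle_iW\rangle_i$ for which $W$ lies in exactly one of $S^*v_i$ and $u_iS^*$.

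Each covered word $\langle_iW\rangle_j$ is covered exactly twice: by $\mathsf L_i$ and $\mathsf R_j$, or by one of these and $F$. In the first case,
$$W=W_1v_{ij}=u_{ij}W_2,\quad\text{and $W_1,W_2$ are conjugate in }\Gamma.\tag{8}$$

We will modify this system in two ways. Given a solution of either modification, let $x_i(W)=a(\langle_iW)$ for the node $\mathsf L_i$, and let $x'_j(W)=b(W\rangle_j)$ for the node $\mathsf R_j$. In both cases we will check that (7), at the words $\langle_iu_{ij}Wv_{ij}\rangle_j$, takes the form
$$t_{ij}\,x_i(u_{ij}W)+t'_{ij}\,x'_j(Wv_{ij})=c_{ij}\qquad(W\in S^*),\tag{9}$$
with constants $t_{ij},t'_{ij}>0$ and $c_{ij}$.

Equation (9) implies (5) for $x=x_1$. Indeed, the cases $i\ne j$ give $x_i\sim-x'_j$. Since $m\ge3$, all the functions $x_i$ and $-x'_j$ are then equivalent to $x$. The cases $i=j$ now give (5). Also, $x$ has finite rank if the solution does.

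When $z$ survives, we fix a finite quotient in which it is nontrivial. Let $\chi(W)=0$ if $W$ is trivial in that quotient, and $\chi(W)=1$ otherwise. The function $\chi$ is computed by a finite automaton, is invariant under conjugation, and satisfies
$$\chi(\varepsilon)=\chi(z\bar z)=0,\qquad\chi(z)=\chi(\bar z)=1.$$

### 5.5 Undecidability of P2 and P3

Modify the basic system as follows, leaving $F$ unchanged.

- Add a new letter $\alpha_i$ to the first set of each $\mathsf L_i$, and a new letter $\beta_j$ to the second set of each $\mathsf R_j$.
- Delete $\langle_1z$ and $\langle_1\bar z$ from the first set of $\mathsf L_1$.
- Delete $\rangle_2$ and $z\bar z\rangle_2$ from the second set of $\mathsf R_2$.

We show that, for the resulting code, P2 and P3 are each equivalent to the survival of $z$.

**P3 implies that $z$ survives.** Take a solution of finite rank from Lemma 3. The words of $\alpha_iV_i$ are covered only by $\mathsf L_i$, so its function $b$ is positive on $V_i$. Likewise, the function $a$ of $\mathsf R_j$ is positive on $U_j$.

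Every word $\langle_iu_{ij}Wv_{ij}\rangle_j$ is still covered. Indeed, both deletions could affect it only if $(i,j)=(1,2)$, and $\{z,\bar z\}$ is disjoint from $\{\varepsilon,z\bar z\}$. So (9) holds with $c_{ij}=1$.

The deletions give $x(z)=x(\bar z)=0$ and $x'_2(\varepsilon)=x'_2(z\bar z)=0$. By (9), $x(\varepsilon)$ and $x(z\bar z)$ are positive. Thus (6) holds, and $z$ survives by Lemma 2.

**If $z$ survives, P2 holds.** Put $x_i=1-\chi$ and $x'_j=\chi$. These vanish on the deleted words. On $V_i$, $U_j$, $\alpha_i$ and $\beta_j$, give the node functions the value $1$. On $F$, let $f$ be $1$ minus the contribution of the nodes.

By (8), this is a solution. All its functions are $\{0,1\}$-valued and are computed by finite automata. Realize each of them, composed with decoding, on its module by Lemma 4(a). Use $p=1$ on the default module, and the factor $1$ on bridge vertices. The result is an exact local $\{0,1\}$-valued weight, so P2 holds by Lemma 1.

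Since P2 implies P3, the equivalences follow. By Slobodskoi's theorem, both properties are undecidable.

### 5.6 Undecidability of P4

Start again from the basic system. Take new letters $\rangle_0,\alpha,\beta,\gamma$, and put $\Omega=\{\varepsilon,z\bar z,z,\bar z\}$. Add the one-letter word $\rangle_0$ to $V_1$. Then add:

- the left nodes $\mathsf L'_i=(\langle_iS^*,\ V_i\cup\{\beta\})$;
- the right nodes $\mathsf R'_j=(U_j\cup\{\alpha\},\ S^*\rangle_j)$, for $1\le j\le m$;
- the right node $\mathsf K=(\{\langle_1,\gamma\},\ \Omega\rangle_0)$;
- the free sets $F'=\langle_1(S^*\setminus\Omega)\rangle_0$ and $F''=\langle_1\{z,\bar z\}\rangle_0$.

**P4 implies that $z$ survives.** Take a positive solution of finite rank from Lemma 3. The words $\langle_iW\beta$ are covered only by $\mathsf L'_i$, so its function $a$ is constant on its set. In the same way, the letters $\alpha$ and $\gamma$ force the functions $b$ of $\mathsf R'_j$ and $\mathsf K$ to be constant on their sets.

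The contributions of $\mathsf L'_i$ and $\mathsf R'_j$ to $\langle_iu_{ij}Wv_{ij}\rangle_j$ are therefore independent of $W$. Together with positivity, this gives (9).

For $W\in\Omega$, equation (7) at $\langle_1W\rangle_0$ reads
$$t\,x(W)+c+f''(\langle_1W\rangle_0)=1.$$
Here $t>0$ and $c$ do not depend on $W$, and $f''$ is the function of $F''$. The last term on the left is positive for $W=z,\bar z$, and zero for $W=\varepsilon,z\bar z$. So (6) holds, and $z$ survives by Lemma 2.

**If $z$ survives, P4 holds.** Let $\theta>0$ be small. For an excursion through a node, let $\ell$ and $\ell'$ be the lengths of its two encoded halves. Let $n$ denote the length of the whole binary word. We prescribe the following totals, where $W$ is the word in the node's factor $S^*$.

| node | first half | second half |
|---|---|---|
| $\mathsf L_i$ | $\frac12-\theta^{\ell}\chi(W)$ | $\theta^{\ell'}$ |
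| $\mathsf L'_i$ | $1$ | $\frac12-\frac12\theta^{\ell'}$, but $1$ for $\beta$ |
| $\mathsf R_j$ | $\theta^{\ell}$ | $\frac12+\theta^{\ell'}\chi(W)$ |
| $\mathsf R'_j$ | $\frac12-\frac12\theta^{\ell}$, but $1$ for $\alpha$ | $1$ |
| $\mathsf K$ | $\frac12$, but $1$ for $\gamma$ | $1$ |

All of these come from strictly positive local rules. In each row, the half containing the bridge has total $\kappa^{\text{length}}$ with $\kappa\in\{1,\theta\}$. For that half use Lemma 4(c), and the factor $\kappa$ at each bridge vertex. For the other half use Lemma 4(b).

To obtain the exceptional values $1$, take $p=0$ on the encodings of $\alpha,\beta,\gamma$, and multiply by $2$ when that letter is read in the module concerned. This factor is local, because $\sigma_i$ is recognized by the bounded block $01^{i+2}0$.

On an encoding of $\langle_iW_1v$ with $v\in V_i$, the nodes $\mathsf L_i$ and $\mathsf L'_i$ together contribute
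$$\bigl(\tfrac12-\theta^\ell\chi(W_1)\bigr)\theta^{\ell'}+\tfrac12-\tfrac12\theta^{\ell'}=\tfrac12-\theta^n\chi(W_1).$$
Similarly, $\mathsf R_j$ and $\mathsf R'_j$ together contribute $\frac12+\theta^n\chi(W_2)$ on an encoding of $uW_2\rangle_j$ with $u\in U_j$.

We now choose the remaining rules and check exactness in every case.

- Words covered by both $\mathsf L_i$ and $\mathsf R_j$ have total $1$, by (8).
- Words containing $\alpha$, $\beta$ or $\gamma$ are covered once and have total $1$.
- For $W\in\{\varepsilon,z\bar z\}$, the word $\langle_1W\rangle_0$ receives $\frac12$ from $\mathsf L_1,\mathsf L'_1$ and $\frac12$ from $\mathsf K$.
- On $F''$, the nodes contribute $1-\theta^n$. Supply the missing $\theta^n$ by Lemma 4(c).
- On $F$ and $F'$, the missing amount is $\frac12+\theta^n\chi(W_1)$ or $\frac12-\theta^n\chi(W_2)$. Supply it by Lemma 4(b).
- On the default module, use Lemma 4(c) with $\kappa=1$.

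There are finitely many modules, so one small $\theta$ works for all of them. We obtain a strictly positive exact local weight, and Lemma 1 gives P4.

Thus P4 holds if and only if $z$ survives, and P4 is undecidable.

### 5.7 Codes between full shifts

Repeat §5.5 with a fourth output letter $\star$, taking the default language to be $\{0,1,\star\}^+\setminus\operatorname{enc}(T)$. Let $V$ be the vertex set of the resulting graph. Extend the code to a 2-block code on $V^{\mathbb Z}$ as follows: at position $i$, output the label of $v_i$ if $v_{i-1}v_i$ is an edge, and output $\star$ otherwise. This code is onto the full 4-shift.

If $z$ survives, the construction in §5.5 gives P2 for the original code, and hence for its extension.

Conversely, the preimage of the cylinder $[\#\hat w\#]$ is the disjoint union of the cylinders $[v\pi]$, where $v\to o$ is an edge and $\pi$ is an excursion with word $\hat w$. So the proof of Lemma 3 applies with $4$ in place of $3$, and with $v$ prefixed to $\pi_1$. As in §5.5, P3 then implies that $z$ survives. This completes the proof of Theorem C. ∎
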